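\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{plain}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qal}{\Q^{\mathrm{al}}}
\newcommand{\Qcm}{\Q^{\mathrm{cm}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\sP}{\mathsf{P}}
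\newcommand{\CM}{\mathsf{CM}}
\newcommand{\Mot}{\mathsf{Mot}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Tors}{\textsc{Tors}}
\newcommand{\Isom}{\underline{\mathrm{Isom}}^{\otimes}}
\newcommand{\spl}{\mathrm{sp}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title{Frobenius Sections and the\\ Motivic Morphism of Gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Milne showed that the morphisms of gerbes with the local properties of the reduction functor on CM-motives form a principal homogeneous space under an uncountable group. He doubted that the motivic one has an elementary description. We attach a canonical such morphism to each $p$-adic prime of $\Qal$ and characterize it by class field theory alone. A reciprocity law shows that every morphism in Milne's classification arises in this way, from a unique prime of the largest abelian extension of $\Qcm$. These results are unconditional. We then show that the reduction functor, which exists by the recent proof of the Hodge conjecture for CM abelian varieties, gives the canonical morphism. Thus all of Milne's morphisms are motivic.
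\end{abstract}

\tableofcontents

\section*{Introduction}

Let $w$ be a prime of $\Qal$ above $p$, with residue field $\F$. Let $S$ be the Serre group and $P\subset S$ the Weil-number protorus. The Hodge conjecture for CM abelian varieties implies that reduction at $w$ is a functor
\[
R\colon\CM(\Qal)\to\Mot(\F)
\]
between Tannakian categories with fundamental groups $S$ and $P$ (Milne 1999). On passing to fibre functors, one gets a gerbe $\sP$ bound by $P$, a morphism $\mu$ from $\sP$ to the gerbe of $S$-torsors, and \'etale, crystalline, and archimedean realizations. Call any collection of data of this shape a \emph{system} (\ref{system}).

The main theorem of Milne 2003 (Theorem 7.2) says that systems exist unconditionally. It also says that the underlying pairs $(\sP,\mu)$, up to equivalence, form a principal homogeneous space under the uncountable group $\varprojlim\Cl(K)$, the limit of the class groups of the CM-fields. The pairs correspond to certain \emph{fundamental classes} in $H^1(\Q,S/P)$, and the theorem does not single out any of them. Milne asked (ibid.\ \S4) for descriptions of the fundamental classes using only class field theory and the cohomology of affine group schemes. He left this open for the local class at $p$, and doubted that it is possible for the global class attached to $R$.

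The Hodge conjecture for CM abelian varieties has recently been proved (OpenAI 2026b; see Milne 2026). This shows that the class attached to $R$ exists. It does not say which class it is, nor what the others mean. We answer both questions, and Milne's.

The Taniyama group is an extension of $\Gal(\Qal/\Q)$ by $S$. We show that its splittings over the Weil group of $w$, normalized by Hecke characters, form a torsor $X_w$ under $S/P$. The quotient stack
\[
\sP_w=[X_w/S]
\]
underlies a system, and we prove the following statements about it.

\begin{enumerate}
\item As $w'$ runs over the primes of $\Qal$ that agree with $w$ on $\Qcm$, the $\sP_{w'}$ run over \emph{all} systems. Two of them are equivalent if and only if the primes agree on the largest abelian extension of $\Qcm$. The equivalence is then unique up to a unique isomorphism (Theorem \ref{main}).

\item The class of $X_w$ has an elementary definition. Let $\tilde Q$ be the analogue of $S/P$ formed with all number fields. Local class field theory prescribes local conditions on a class in $H^1(\Q,\tilde Q)$. These conditions can be met, and every solution maps to the class of $X_w$ (Theorem \ref{elem}). There is also a closed formula for this class (Proposition \ref{formula}).

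\item The system attached to $R$ is $\sP_w$. Consequently every system is motivic (Corollary \ref{allmotivic}), and the closed formula computes the isogenies between the reductions of abelian varieties with different CM-types (Corollary \ref{isog}).
\end{enumerate}

The Hodge conjecture is used only in the two corollaries in (c), to know that $R$ exists with its expected properties.

In \S1 we realize $P$ as a group of fixed points and compute the locally trivial classes in $H^1(\Q,S/P)$. In \S2 we construct $X_w$, show that its class is fundamental, and determine how it varies with $w$. In \S3 we prove (b), and in \S4 we prove (a) and (c). Earlier work is discussed in the notes that close each section.

\subsection{Notations and conventions}

Number fields are subfields of $\Qal\subset\CC$, and $\iota$ is complex conjugation. We write $\Gamma_L=\Gal(\Qal/L)$ and $\Gamma=\Gamma_{\Q}$. For a number field $L$, $C_L$ is the id\`ele class group, $L_p=L\otimes\Q_p$, and $G^L=(\Gm)_{L/\Q}$. The Artin map $\rec_L$ sends prime elements to arithmetic Frobenius elements. On a Hodge structure, $h(z)$ acts on the $(r,s)$-part as $z^r\bar z^s$.

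The decomposition and Weil groups of $w$ are $D\supset W$, and $W_L=W\cap\Gamma_L$. An element $\gamma$ of $W$ acts on $\F$ as $x\mapsto x^{p^{\deg\gamma}}$. The fraction field of the Witt vectors of $\F$ is $B$, and its Frobenius automorphism is $\Fr$. The letter $\ell$ denotes a prime number other than $p$.

Fix an imaginary quadratic field $K_0$ in which $p$ splits. Let $\cF$ be the set of CM-fields that are finite and Galois over $\Q$ and contain $K_0$; their union is $\Qcm$. For $K\in\cF$, $K_+$ is the real subfield, $D_K$ is the image of $D$ in $\Gal(K/\Q)$, and $K(w)\supset K_0$ is the fixed field of $D_K$. Let $\Omega$ be the largest abelian extension of $\Qcm$, and put
\[
\Delta=\Gal(\Omega/\Qcm)=\varprojlim\nolimits_{\cF}\Gamma_K^{\mathrm{ab}}.
\]
We often use the following consequence of Krasner's lemma (Milne 2003, 1.9).
\begin{quote}
$(*)$ For each prime number $l$, every finite extension of $\Q_l$ embeds in all the $l$-adic completions of some $K\in\cF$.
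\end{quote}

Protori are limits of countable systems of tori. Torsors are right torsors for the fpqc topology, and the cocycle of a point $y$ is defined by $\tau y=ya_\tau$.

\section{The cohomology of $S/P$}

\subsection{$P$ as a group of fixed points}

For $K\in\cF$, let $N\colon G^K\to S^K$ be the quotient whose characters are the sums $\sum f(\tau)\tau$ over $\tau\in\Gal(K/\Q)$ with $f(\tau)+f(\iota\tau)$ constant. The constant defines the weight cocharacter $\Gm\to S^K$. We identify $P^K$ with its image in $S^K$, which is generated by the images of $G^{K(w)}$ and of the weight (Milne 2003, \S3). Using a bar for the quotient by the weight, we have
\[
\bar S^K=G^K/G^{K_+},\qquad \bar P^K=G^{K(w)}/G^{K(w)_+},\qquad Q^K:=S^K/P^K=\bar S^K/\bar P^K.
\]
These three tori have compact connected groups of real points. We drop the $K$ to denote the limit over $\cF$. Note that $P$ and $Q$ depend only on $w|\Qcm$.

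The group $\Gamma$ acts on $K$, and hence on $G^K$ and $S^K$ by automorphisms defined over $\Q$. We call this the \emph{algebraic action}. It commutes with the Galois action on characters.

\begin{lemma}\label{fixed}
Let $K\in\cF$, and let $D_K$ act algebraically.
\begin{enumerate}
\item The fixed subgroups of $S^K$ and $\bar S^K$ are $P^K$ and $\bar P^K$.
\item The map $a\mapsto(\delta\mapsto a^{-1}\cdot\delta a)$ identifies $Q^K$ with the group scheme of crossed homomorphisms $D_K\to S^K$ that become trivial in $S^{K_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may work over $\Qal$. Let $\Phi=\Gal(K/K_0)$, which contains $D_K$. The characters $\tau-\iota\tau$ ($\tau\in\Phi$), together with $\sum_{\tau\in\Phi}\tau$, form a basis of $X^*(S^K)$. The group $D_K$ permutes the former freely and fixes the last. Thus $S^K=\bar S^K\times\Gm$, where $\bar S^K$ is an induced $D_K$-module and the projection to $\Gm$ factors through $S^{K_0}$.

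The fixed subgroups are therefore tori of dimensions $[K(w):K_0]+1$ and $[K(w):K_0]$. They contain $P^K$ and $\bar P^K$, which have these dimensions. This proves (a).

A crossed homomorphism as in (b) takes values in the induced factor, and so is principal. Conversely, principal ones become trivial in $S^{K_0}$, on which $D$ acts trivially. Now apply (a).
\end{proof}

\begin{lemma}\label{points}
For every prime number $l$, the groups $\bar S(\Q_l)$ and $Q(\Q_l)$ are trivial. Hence $\bar S$ and $Q$ have no nontrivial points in $\Q$, $\A_f^p$, or $\A_f$. The maps $S(\R)\to\bar S(\R)\to Q(\R)$ are surjective.
\end{lemma}

\begin{proof}
The map $a\mapsto a/\iota a$ embeds $\bar S(\Q_l)$ in $\varprojlim(K\otimes\Q_l)^\times$. This limit is trivial by $(*)$, because the norm groups of a finite extension of $\Q_l$ have trivial intersection. By \ref{fixed}(a), the map $a\mapsto(\delta a/a)_{\delta\in D}$ embeds $Q$ in a product of copies of $\bar S$, and so $Q(\Q_l)$ is also trivial.

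The first map on real points is surjective by Hilbert's Theorem 90. The second is a limit of surjections of compact groups.
\end{proof}

\subsection{Torsors with an ad\`elic point}

\begin{plain}\label{inv}
Let $V$ be a protorus over a field $k$ of characteristic zero, and let $Y$ be a $V$-torsor. The nonzero $V$-eigenfunctions on $Y_{k^{\mathrm{al}}}$ form an extension of discrete Galois modules
\[
0\to k^{\mathrm{al}\times}\to\cE(Y)\to X^*(V)\to0,
\]
and this identifies $H^1(k,V)$ with the group of such extensions.

Let $k=\Q$, and let $\Lambda$ be a nonzero $\Q$-algebra. A point $y\in Y(\Lambda)$ is the same as a $\Gamma$-homomorphism $\cE(Y)\to(\Qal\otimes\Lambda)^\times$ that is the identity on constants. The pairs $(Y,y)$ are therefore classified by the induced $\Gamma$-homomorphisms
\[
e\colon X^*(V)\to\bC(\Lambda):=(\Qal\otimes\Lambda)^\times/\Q^{\mathrm{al}\times},
\]
and $\cE(Y)$ is recovered from $e$ by pull-back. We call $e$ the \emph{invariant} of $(Y,y)$. If $y=y_0a$ with $y_0\in Y(\Q)$, then $e(n)$ is the class of $n(a)$. By Hilbert's Theorem 90, $\bC(\Lambda)^{\Gamma_E}=(E\otimes\Lambda)^\times/E^\times$.
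\end{plain}

Put $\cH(V)=\Hom_\Gamma(X^*(V),\bC(\A))$. For example, $\cH(G^L)=C_L$. The classes of torsors having an ad\`elic point form a subgroup $\ker^1(V)$ of $H^1(\Q,V)$, which is the cokernel of $V(\A)\to\cH(V)$.

\begin{lemma}\label{lift}
Let $0\to V'\to V\to V''\to0$ be the limit of an inverse system of exact sequences of tori $0\to V_i'\to V_i\to V_i''\to0$. Assume that $H^1(\Gamma,X^*(V'))=0$. For any element $(e_i)$ of $\cH(V'')=\varprojlim\cH(V_i'')$, each $e_i$ lifts to $\cH(V_i)$.
\end{lemma}

\begin{proof}
The obstruction to lifting $e_i$ lies in $H^1(\Gamma,\Hom(X^*(V_i'),\bC(\A)))$. By Tate--Nakayama duality (Milne 1986, I \S4), this group is dual to the finite group $H^1(\Gamma,X^*(V_i'))$. The obstructions are compatible, and so define an element of the dual of $H^1(\Gamma,X^*(V'))=0$.
\end{proof}

\begin{proposition}\label{sha}
Let $A_K=\bar S^K(\A_f)/\bar S^K(\Q)$. There are canonical isomorphisms
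\[
\Delta\cong\varprojlim A_K\cong\ker^1(\bar S)\cong\ker^1(Q).
\]
The first sends $\sigma$ to $(N(a_K))_K$, where $a_K$ is any finite id\`ele of $K$ with $\rec_K(a_K)=\sigma|K^{\mathrm{ab}}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lift} and Hilbert's Theorem 90,
\[
\cH(\bar S^K)=C_K/C_{K_+}=\bar S^K(\A)/\bar S^K(\Q).
\]
This group is compact, and its quotient $A_K$ by the compact group $\bar S^K(\R)$ is profinite. Therefore $A_K$ is the quotient of $\Gamma_K^{\mathrm{ab}}$ by $\rec_K(C_{K_+})$.

The map $C_{K_+}\to\Gamma_K^{\mathrm{ab}}$ kills the infinite id\`eles. It therefore factors through the Galois group $B_K$ of the largest totally real abelian extension of $K_+$. We obtain exact sequences of compact groups
\[
B_K\to\Gamma_K^{\mathrm{ab}}\to A_K\to0,
\]
compatible with the norm maps. Every totally real number field lies in some $K_+$, and so $\varprojlim B_K=0$. This gives the first isomorphism. By compactness $\varprojlim A_K=\cH(\bar S)/\bar S(\R)$, and this is $\ker^1(\bar S)$ by Lemma \ref{points}.

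For $K'\supset K$, the transition map $G^{K'(w)}\to G^{K(w)}$ is the norm raised to the power $[K'_w:K_w]$. It follows from $(*)$ that $X^*(\bar P)$ is a $\Q$-vector space, and so $H^1(\Gamma,X^*(\bar P))=0$. Given an element of $\cH(Q)$, Lemma \ref{lift} shows that its lifts to $\cH(\bar S^K)$ form a coset of the compact group $\cH(\bar P^K)$. Hence $\cH(\bar S)\to\cH(Q)$ is surjective. Its kernel $\cH(\bar P)$ is a $\Q$-vector space, and so maps to zero in the profinite group $\varprojlim A_K$. Finally, $Q(\A)$ is the image of $\bar S(\R)$ by Lemma \ref{points}. This gives the third isomorphism.
\end{proof}

For $\sigma\in\Gal(\Qal/\Qcm)$, we write $[\sigma]$ for its image in $\ker^1(Q)$.

\begin{remark}\label{structure}
By $(*)$, a finite abelian extension of a field in $\cF$ becomes unramified over some larger field in $\cF$. Hence $\Delta=\varprojlim\Cl(K)$. Theorems of Pop, Weissauer, and Fried and V\"olklein imply that $\Gal(\Qal/\Qcm)$ is a free profinite group of countably infinite rank (see Jarden 2011, \S5.10). Therefore $\varprojlim\Cl(K)\approx\hat\Z^{\mathbb N}$.
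\end{remark}

\paragraph{Notes.}
An isomorphism $\ker^1(Q)\cong\varprojlim\Cl(K)$ is given in Milne 2003, 3.15. We have included a separate proof because we need the explicit form of the map.

\section{Frobenius sections}

\subsection{Review of the Taniyama group}

For $L\subset\Qal$, let $\CM(L)$ be the category of motives for absolute Hodge classes generated by the Artin motives and the abelian varieties over $L$ that are potentially of CM-type. The Betti fibre functor $\omega_B$ identifies $\CM(\Qal)$ with $\Rep(S)$. Let $T$ be the group of tensor automorphisms of $\omega_B$ on $\CM(\Q)$. Deligne proved that $T$ is the Taniyama group, which Langlands had constructed from class field theory. We need the following facts (Deligne et al.\ 1982, II \S6, III, IV).

\begin{plain}\label{tan1}
There is an exact sequence $1\to S\to T\to\Gamma\to1$. The fibre over $\gamma$ is
\[
T_\gamma=\Isom(\omega_B,\omega_B\circ\gamma)\qquad\text{(functors on $\CM(\Qal)$)},
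\]
and multiplication is composition. Conjugation by $T_\gamma$ induces the algebraic action of $\gamma$ on $S$. Transport of structure on \'etale cohomology gives a continuous homomorphic section $\spl\colon\Gamma\to T(\A_f)$. We write $\spl_l$ and $\spl^p$ for its components in $T(\Q_l)$ and $T(\A_f^p)$.
\end{plain}

\begin{plain}\label{tan2}
For $K\in\cF$, $T$ has a quotient $T^K$ that is an extension of $\Gal(K^{\mathrm{ab}}/\Q)$ by $S^K$. The inverse image $\mathfrak S^K$ of $\Gal(K^{\mathrm{ab}}/K)$ is commutative; it is Serre's group classifying the algebraic Hecke characters of $K$. For every finite id\`ele $a$ of $K$,
\[
\spl(\rec_K(a))\cdot N(a)^{-1}\in\mathfrak S^K(\Q).
\]
\end{plain}

For $\gamma\in W_K$, let $a(\gamma)\in K_w^\times$ correspond to $\gamma$ under the local Artin map. Let $\epsilon_K(\gamma)\in\mathfrak S^K(\Q)$ be the rational point that \ref{tan2} attaches to $a(\gamma)$. Then, in $T^K$,
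\begin{equation}\label{eps}
\spl^p(\gamma)=\epsilon_K(\gamma),\qquad \spl_p(\gamma)=\epsilon_K(\gamma)\cdot N(a(\gamma)).
\end{equation}

\subsection{The torsor $X_w$}

\begin{definition}
A \emph{Frobenius section} at $w$ over a $\Q$-algebra $\Lambda$ is a homomorphism $s\colon W\to T(\Lambda)$ such that
\begin{enumerate}
\item $s(\gamma)\in T_\gamma(\Lambda)$ for all $\gamma\in W$;
\item $s(\gamma)$ has image $\epsilon_K(\gamma)$ in $T^K$ for all $K\in\cF$ and all $\gamma\in W_K$.
\end{enumerate}
\end{definition}

The Frobenius sections form a closed subscheme $X_w$ of the affine $\Q$-scheme $\prod_{\gamma\in W}T_\gamma$. Because $\mathfrak S^K$ is commutative, $S$ acts on $X_w$ by $s\cdot a=a^{-1}sa$.

\begin{proposition}\label{torsor}
This action makes $X_w$ a $Q$-torsor. Its only point in $\A_f^p$ is $\spl^p|W$.
\end{proposition}

\begin{proof}
By (\ref{eps}), $\spl^p|W$ is a Frobenius section. Hence $X_w$ is nonempty, and so faithfully flat over $\Q$.

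Let $s\in X_w(\Lambda)$. The other points of $X_w(\Lambda)$ are the products $zs$, where $z\colon W\to S(\Lambda)$ is a crossed homomorphism whose image in $S^K$ is trivial on $W_K$ for every $K$. We have $W/W_K=D_K$ and $W_{K_0}=W$. By \ref{fixed}(b), the maps $z$ therefore correspond bijectively to the points of $Q(\Lambda)$. This correspondence is the one given by the action, since $a^{-1}s(\gamma)a=a^{-1}\cdot\gamma a\cdot s(\gamma)$. The last assertion follows from Lemma \ref{points}.
\end{proof}

Let $c(w)\in H^1(\Q,Q)$ be the class of $X_w$.

Now let $\mathsf M$ be a Tannakian category over a field $k\supset\Q$, and let $\xi\colon\CM(\Qal)\to\mathsf M$ be an exact tensor functor under which the band of $\mathsf M$ maps into $P$. Then $\Hom(\mathbf 1,\xi(-))$ is a fibre functor on $\Rep(Q)$, and
\[
X(\xi)=\Isom\bigl(\omega_B\otimes k,\ \Hom(\mathbf 1,\xi(-))\bigr)
\]
is a $Q$-torsor over $k$. By a \emph{frame} over a $k$-algebra $\Lambda$ we mean a fibre functor $\nu$ on $\mathsf M$ over $\Lambda$ together with a tensor isomorphism $y\colon\omega_B\otimes\Lambda\to\nu\circ\xi$.

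\begin{lemma}\label{key}
Suppose given tensor isomorphisms $\theta_\gamma\colon\xi\to\xi\circ\gamma$ for $\gamma\in W$. For a frame $(\nu,y)$, put
\[
s_{\nu,y}(\gamma)=y^{-1}\circ\nu(\theta_\gamma)\circ y\in T_\gamma(\Lambda).
\]
If $s_{\nu,y}$ is a Frobenius section for one frame over a nonzero algebra, then $X(\xi)$ is isomorphic to $X_w$ over $k$.
\end{lemma}

\begin{proof}
A frame gives a point $\bar y$ of $X(\xi)$ by restriction to $\Rep(Q)$. Isomorphic frames give the same $\bar y$ and the same $s_{\nu,y}$. Locally for the fpqc topology, every frame is isomorphic to $(\nu,ya)$ with $(\nu,y)$ the given frame and $a$ a point of $S$. Moreover $s_{\nu,ya}=a^{-1}s_{\nu,y}a$. Thus every frame gives a Frobenius section, and the isomorphism of $Q$-torsors sending $\bar y$ to $s_{\nu,y}$ is independent of the frame. It therefore descends to $k$.
\end{proof}

\subsection{The local classes}

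We recall the realization functors $\xi_v\colon\CM(\Qal)\to\mathsf R_v$ of Milne 2003, \S4.

The category $\mathsf R_p$ consists of the $F$-isocrystals over $\F$, and $\xi_p$ is the crystalline cohomology of the reduction at $w$. It gives the character $\sum f(\tau)\tau$ of $S^K$ the slope
\begin{equation}\label{slope}
|D_K|^{-1}\textstyle\sum_{\delta\in D_K}f(\delta).
\end{equation}
The crystalline comparison isomorphism respects Hodge classes on abelian varieties (Blasius 1994), and so
\[
\xi_p(M)=(\omega_p(M)\otimes B_{\mathrm{crys}})^{I'}.
\]
Here $\omega_p$ is the $p$-adic realization, and $I'$ is any sufficiently small open subgroup of the inertia group of $w$.

The category $\mathsf R_\infty$ consists of the graded complex vector spaces with a semilinear map $F$ whose square is $(-1)^m$ in degree $m$. The object $\xi_\infty(M)$ is $\omega_B(M)\otimes\CC$, graded by weight, with $Fx=h(i)\bar x$.\footnote{Milne 2003 has $\mu_{\mathrm{can}}(i)$ in place of $h(i)$. We read this as a misprint, since it does not give $F^2=(-1)^m$.}

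Let $c_v$ be the class of $X(\xi_v)$. A class in $H^1(\Q,Q)$ is \emph{fundamental} if it becomes trivial over $\A_f^p$, equals $c_p$ over $\Q_p$, and equals $c_\infty$ over $\R$.

\begin{theorem}\label{fund}
The class $c(w)$ is fundamental.
\end{theorem}

\begin{proof}
It is trivial over $\A_f^p$ by Proposition \ref{torsor}.

\emph{The prime $p$.} For $\gamma\in W$, the map $\spl_p(\gamma)\otimes\gamma$ carries $\xi_p(M)$ onto $\xi_p(\gamma M)$. It commutes with $F$ and is $\Fr^{\deg\gamma}$-linear. Hence
\[
\theta_\gamma=(\spl_p(\gamma)\otimes\gamma)\circ F^{-\deg\gamma}
\]
is a tensor isomorphism $\xi_p\to\xi_p\circ\gamma$, and $\theta_{\gamma\gamma'}=\theta_\gamma\theta_{\gamma'}$. Thus $s_{\nu,y}$ is a homomorphism for every frame. To apply Lemma \ref{key}, it remains to prove the following statement. If $\gamma\in W_K$ and $M$ is a motive over $K$ given by a representation of $\mathfrak S^K$, then $\theta_\gamma$ acts on $\xi_p(M)$ as the automorphism $\epsilon_K(\gamma)$ of $M$ does.

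For such an $M$, the $\theta_\gamma$ are Fontaine's action of $W_K$ on the isocrystal of the potentially crystalline representation $\omega_p(M)$. After extending the coefficients, this representation is a sum of characters $\chi\circ\spl_p$, with $\chi$ a character of $\mathfrak S^K$. We use the following standard fact (see, for example, Conrad 2011, Appendix B).
\begin{quote}
Let $\eta$ be a $p$-adic character of $D\cap\Gamma_K$. Suppose that $\eta(\gamma)=\eta_0(\gamma)\eta_1(a(\gamma))$ for $\gamma\in W_K$, where $\eta_0$ is trivial on an open subgroup of the inertia group and $\eta_1$ is an algebraic character of $(\Gm)_{K_w/\Q_p}$. Then $W_K$ acts on the isocrystal of $\eta$ through $\eta_0$.
\end{quote}
By (\ref{eps}), this applies with $\eta_0=\chi\circ\epsilon_K$ and $\eta_1=\chi\circ N$. Indeed, $\eta_0=\chi\circ\spl_\ell$ is an $\ell$-adically continuous character of $K_w^\times$, and so is trivial on an open subgroup of the units. This proves the statement.

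\emph{The prime $\infty$.} The torsor $X(\xi_\infty)$ has an evident complex point $y$, and $\iota y=y\cdot h(i)$. We therefore need an $s\in X_w(\CC)$ such that
\begin{equation}\label{real}
\iota s=s\cdot h(i).
\end{equation}
The solutions of this equation in the $Q^K$-torsor $X_w^K$ deduced from $X_w$ form a compact set, since $Q^K(\R)$ is compact. It suffices to show that this set is nonempty for each $K$.

Choose a representation $M$ of $T^K$ of weight zero on which $\bar S^K$ acts faithfully, and let $J$ be the image of $T^K$ in $\mathrm{GL}(M)$. The identity component of $J$ is $\bar S^K$, and so $J(\R)$ is compact. As a motive over $\Q$, $M$ has a polarization $\psi$ (Deligne et al.\ 1982, II \S6). Thus $\psi$ is $J$-invariant, and the hermitian form $\psi(x,h(i)\bar x')$ is positive definite.

For this form, the inverse of the adjoint of $g\in J(\CC)$ is $h(i)\bar gh(i)^{-1}$. Hence $J(\CC)$ is self-adjoint, and its unitary elements are those with $\bar g=h(i)^{-1}gh(i)$. They form a maximal compact subgroup, into which every compact subgroup can be conjugated by an element of $\bar S^K(\CC)$.

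Take any $s\in X_w(\CC)$. It maps the finite-index subgroup $W_K$ into $J(\Q)\subset J(\R)$, and so the image of $W$ in $J(\CC)$ has compact closure. After conjugating $s$ by an element of $S(\CC)$, we may suppose that this image is unitary. Then the two sides of (\ref{real}) agree in $J(\CC)$. They therefore differ by the action of an element whose image in $\bar S^K$ is fixed by $D$. By \ref{fixed}(a), they agree in $X_w^K$.
\end{proof}

\subsection{The reciprocity law}

\begin{theorem}\label{recip}
For all $\sigma\in\Gal(\Qal/\Qcm)$,
\[
c(\sigma^{-1}w)=c(w)+[\sigma].
\]
\end{theorem}

\begin{proof}
The Weil group of $w'=\sigma^{-1}w$ is $W'=\sigma^{-1}W\sigma$. For points $s$ of $X_w$ and $t$ of $T_\sigma$, define
\[
s^t(\gamma)=t^{-1}s(\sigma\gamma\sigma^{-1})t,\qquad\gamma\in W'.
\]
Since $T_\sigma$ centralizes $S$, we have $(s\cdot a)^{tb}=s^t\cdot ab$ for points $a,b$ of $S$. When $s=\spl_\ell|W$ and $t=\spl_\ell(\sigma)$, we get $s^t=\spl_\ell|W'$, which is a Frobenius section at $w'$. By faithfully flat descent, $s^t$ is always a Frobenius section at $w'$. We obtain an isomorphism
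\[
X_w\wedge^Q(T_\sigma/P)\cong X_{w'}.
\]

It remains to compute the class of $T_\sigma/P$. The $\bar S$-torsor $T_\sigma/\Gm$ has the $\A_f$-point $\spl(\sigma)$. Let $a_K$ be as in Proposition \ref{sha}. By \ref{tan2}, at level $K$ this point is a rational point multiplied by $N(a_K)$. In particular the torsor has real points at each level, and hence a real point by compactness. Its class thus lies in $\ker^1(\bar S)$ and corresponds to $(N(a_K))_K$. Its image in $\ker^1(Q)$ is $[\sigma]$.
\end{proof}

\paragraph{Notes.}
The existence of fundamental classes is Milne 2003, Theorem 4.3; the proof above does not use it. The action of the Weil group on crystalline cohomology is due to Berthelot and Ogus (1983) and, for Galois representations, to Fontaine (1994).

\section{An elementary definition of the fundamental classes}

\subsection{Statement of the theorem}

Let $G=\varprojlim G^L$, where $L$ now runs over \emph{all} finite Galois extensions of $\Q$. Its character group $\Xi$ consists of the locally constant functions $f\colon\Gamma\to\Z$. For a number field $E$, let $\Sigma_E=\Hom(E,\Qal)=\Gamma/\Gamma_E$. The map $f\mapsto\sum_\phi f(\phi^{-1})\phi$ identifies the group of characters defined over $E$ with $\Z[\Sigma_E]$. Thus
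\[
\Xi=\varinjlim\Z[\Sigma_E],
\]
where the transition maps send an embedding to the sum of its extensions. In these terms the algebraic action of $\gamma$ is $\phi\mapsto\gamma\phi$, and the Galois action of $\gamma$ is $\phi\mapsto\phi\gamma^{-1}\in\Sigma_{\gamma E}$.

Let $\Xi_p$ be the span of the elements $\gamma\phi-\phi$ with $\gamma\in D$, and let $\Xi_\infty$ be the span of the elements $\iota\phi-\phi$. An element of $\Z[\Sigma_E]$ lies in $\Xi_p$ (resp.\ $\Xi_\infty$) if and only if its coefficients sum to zero on each orbit of $D$ (resp.\ $\iota$). Define $\tilde Q$ to be the quotient of $G$ with
\[
X^*(\tilde Q)=\Xi_p\cap\Xi_\infty.
\]
As $X^*(Q)=\Xi_p\cap X^*(\bar S)$ and $X^*(\bar S)\subset\Xi_\infty$, the group $Q$ is a quotient of $\tilde Q$.

Next define the local protori
\[
U_p=\varprojlim\nolimits_L\,(\Gm)_{L_w/\Q_p}/\Gm,\qquad U_\infty=(\Gm)_{\CC/\R}/\Gm.
\]
The factors of $G^L$ at $w$ and at the given infinite prime yield homomorphisms $U_v\to\tilde Q_{\Q_v}$ for $v=p,\infty$. On characters, these are the projections of $\Z[\Sigma_E]$ onto the orbit of the inclusion $E\subset\Qal$.

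The tori defining $U_p$ have compact groups of $\Q_p$-points. There is therefore no $\varprojlim^1$ term in the cohomology, and
\[
H^1(\Q_p,U_p)=\varprojlim\Br(L_w/\Q_p),\qquad H^1(\R,U_\infty)=\Br(\R).
\]
The transition maps are multiplication by the local degrees. Let $u_p$ be the family of classes with invariants $1/[L_w:\Q_p]$, and let $u_\infty$ be the nonzero class.

\begin{theorem}\label{elem}
There exist classes in $H^1(\Q,\tilde Q)$ that are trivial over $\A_f^p$ and equal the images of $u_p$ and $u_\infty$ over $\Q_p$ and $\R$. Every such class has image $c(w)$ in $H^1(\Q,Q)$. In particular, $c_p$ is the image of $u_p$.
\end{theorem}

Before proving the theorem, we construct a $\tilde Q$-torsor and compare it with $X_w$.

\subsection{A closed formula}

\begin{plain}\label{weil}
Let $\cW\to\Gamma$ be a Weil group of $\Q$. It comes with isomorphisms $\cW_E^{\mathrm{ab}}\cong C_E$, which we normalize to be compatible with $\rec_E$. Under them, transfer corresponds to inclusion and conjugation corresponds to the Galois action. Let $W_p=W$, and let $W_\infty$ be the Weil group of $\R$. Choose homomorphisms $W_v\to\cW$ over $\Gamma$ that induce the inclusions of the local multiplicative groups into the id\`ele class groups (Tate 1979, \S1).

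For $\Pi=\cW$, $W_p$, or $W_\infty$, let $I_\Pi$ be the augmentation ideal of the abstract group ring. Using the algebraic action on $\Xi$, define
\[
\cZ(\Pi)=I_\Pi\otimes_{\Z[\Pi]}\Xi,\qquad\partial\colon\cZ(\Pi)\to\Xi,\quad (g-1)\otimes\phi\mapsto g\phi-\phi.
\]
The kernel of $\partial$ is $H_1(\Pi,\Xi)$, and $\partial\cZ(W_v)=\Xi_v$. All these groups are $\Gamma$-modules through the Galois action on $\Xi$.

Shapiro's lemma gives a homomorphism $H_1(\cW,\Z[\Sigma_E])\to\cW_E^{\mathrm{ab}}=C_E$. Explicitly, it is
\begin{equation}\label{shapiro}
\textstyle\sum_i(g_i-1)\otimes\phi_i\ \mapsto\ \prod_i t_{g_i\phi_i}^{-1}\,g_i\,t_{\phi_i},
\end{equation}
where $t_\phi\in\cW$ is any element inducing $\phi$ on $E$. The transition maps of $\Xi$ induce transfers, and the Galois action induces conjugations. In the limit we thus get a $\Gamma$-homomorphism
\[
\langle\ \rangle\colon H_1(\cW,\Xi)\to\bC(\A).
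\]
The orbits of $W_v$ on $\Sigma_E$ correspond to the primes of $E$ above $v$. The summand of $H_1(W_v,\Z[\Sigma_E])$ belonging to an orbit is carried into the multiplicative group of the corresponding completion of $E$.

For $n\in X^*(\tilde Q)$, choose $n_v\in\cZ(W_v)$ with $\partial n_v=n$ for $v=p,\infty$. Define $\tilde e(n)$ to be the image of $\langle n_\infty-n_p\rangle$ in $\bC(\A_f^p)$. By the last paragraph it is independent of the choices. Hence $\tilde e$ is a $\Gamma$-homomorphism, and so it is the invariant (\ref{inv}) of a $\tilde Q$-torsor $\tilde X$ with an $\A_f^p$-point.
\end{plain}

For a CM-field $E$, choose elements $t_\phi\in\Gamma$ extending the $\phi\in\Sigma_E$ in such a way that $t_{\iota\phi}=\iota t_\phi$.

\begin{proposition}\label{formula}
The invariant $e$ of $(X_w,\spl^p|W)$ is the restriction of $\tilde e$ to $X^*(Q)$. Let $E$ be a CM-field, and let $n=\sum_i(\gamma_i\phi_i-\phi_i)$ be a character of $Q$, with $\gamma_i\in W$ and $\phi_i\in\Sigma_E$. Then $e(n)$ is the unique $x\in(E\otimes\A_f^p)^\times/E^\times$ such that
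\begin{equation}\label{closed}
x\cdot\iota x=1,\qquad\rec_E(x)^{-1}=\textstyle\prod_i t_{\gamma_i\phi_i}^{-1}\,\gamma_i\,t_{\phi_i}\quad\text{in }\Gamma_E^{\mathrm{ab}}/\rec_E(E_p^\times).
\end{equation}
\end{proposition}

\begin{proof}
We first show that (\ref{closed}) has at most one solution. Chevalley (1951) proved that the profinite topology on a finitely generated subgroup of $E^\times$ is defined by congruences, which may be taken prime to any given integer. It follows that the kernel $\mathcal K$ of $\rec_E$ on $(E\otimes\A_f)^\times/E^\times$ is $\mathcal O_E^\times\otimes(\hat\Z/\Z)$. This group is uniquely divisible, and $\iota$ acts trivially on it. The same theorem, applied to $\mathcal O_E[1/p]^\times$, shows that $\mathcal K$ meets the image of $E_p^\times$ trivially.

The ratio of two solutions is represented by an element $z$ of $\mathcal K$ such that $z^2=z\cdot\iota z$ lies in the image of $E_p^\times$. Hence $z^2=1$, and so $z=1$.

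Next, $\tilde e(n)$ is a solution. The first equation holds because $\tilde e$ is equivariant and $\iota$ acts as $-1$ on $X^*(Q)$. For the second, take $n_p=\sum(\gamma_i-1)\otimes\phi_i$ and project (\ref{shapiro}) to $\Gamma_E^{\mathrm{ab}}$. The terms of $n_\infty$ contribute nothing, since $t_{\iota\phi}^{-1}\iota t_\phi=1$.

It remains to check that $e=\tilde e$ on a set of generators. For $E\in\cF$, the CM-types $\Phi\subset\Sigma_E$ span $X^*(S^E)$. By \ref{fixed}(a), the elements $n=\gamma\Phi-\Phi$ with $\gamma\in W$ therefore span $X^*(Q^E)$. Let $A$ be an abelian variety over $\Qal$ of type $(E,\Phi)$, and choose an $E$-linear isomorphism
\[
\alpha\colon H_1(A,\Q)\to H_1(\gamma A,\Q).
\]
The group $S$ acts on these $E$-lines through $-\Phi$ and $-\gamma\Phi$. For a Frobenius section $s$, write $f(s)\alpha$ for the action of $s(\gamma)$ on $H_1(A)$. Then $f$ is an eigenfunction on $X_w$ over $E$ with character $n$, and so $e(n)$ is the class of $f(\spl^p|W)$.

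The main theorem of complex multiplication over $\Q$, due to Langlands, Tate, and Deligne (see Milne 2007, \S4), says that $\spl(\gamma)$ acts on $H_1(A,\A_f)$ as $x\alpha$, where $x$ is a finite id\`ele of $E$ with
\[
\rec_E(x)^{-1}=\textstyle\prod_{\phi\in\Phi}t_{\gamma\phi}^{-1}\,\gamma\,t_\phi.
\]
Thus $e(n)$ satisfies the second equation in (\ref{closed}). It satisfies the first by equivariance, and so $e(n)=\tilde e(n)$.
\end{proof}

\subsection{Proof of Theorem \ref{elem}}

By Proposition \ref{formula}, the class of $\tilde X$ maps to $c(w)$. We show that it has the required local components, and then that $\ker^1(\tilde Q)\to\ker^1(Q)$ is zero.

\emph{Step 1. For $v=p,\infty$, the class of $\tilde X$ over $\Q_v$ is the image of some $u_v'\in H^1(\Q_v,U_v)$.}

Let $\cE_v$ be the extension of $\Xi_v$ by $(\Qal\otimes\Q_v)^\times$ obtained from $\cZ(W_v)$ by push-out along $\langle\ \rangle$. The class $\langle n_\infty-n_p\rangle\in\bC(\A)$ is still defined for elements $n_v\in\cE_v$ lying over the same $n$.

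An element of $\cE(\tilde X)$ is a pair $(n,x)$, where $x\in(\Qal\otimes\A_f^p)^\times$ represents $\tilde e(n)$. The kernel of $\bC(\A)\to\bC(\A_f^p)$ is the direct product of the two groups $(\Qal\otimes\Q_v)^\times$. Hence there are unique $n_p\in\cE_p$ and $n_\infty\in\cE_\infty$ over $n$ such that $\langle n_\infty-n_p\rangle$ is the class of the id\`ele $(x,1,1)$. The maps $(n,x)\mapsto n_v$ are $\Gamma$-homomorphisms $\cE(\tilde X)\to\cE_v$, and they induce $x\mapsto x^{\pm1}$ on the constants.

Up to sign, the class of $\tilde X$ over $\Q_v$ is therefore obtained from $\cE_v$ by restricting to $X^*(\tilde Q)$ and pushing out along the map $\Qal\otimes\Q_v\to\Q_v^{\mathrm{al}}$ given by the chosen prime. At level $E$, the group $\cZ(W_v)$ is a direct sum over the orbits of $W_v$ on $\Sigma_E$. The push-out kills the $H_1$ of every orbit except that of the inclusion. The resulting extension is thus pulled back from $X^*(U_v)$, as claimed.

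\emph{Step 2. We have $u_v'=u_v$.}

By Theorem \ref{fund}, $u_v'$ maps to $c_v$. The class $c_\infty$ is represented by $h(i)$ in $H^1(\R,Q^K)=Q^K(\R)[2]$. If $1\ne\delta\in D_K$, the character $(1-\iota)(1-\delta)$ of $Q^K$ takes the value $-1$ on $h(i)$. Hence $c_\infty\neq0$, and so $u'_\infty=u_\infty$.

An element of $\varprojlim\Br(L_w/\Q_p)$ is determined by its components at the fields $K=K_0(\zeta_{p^m-1})$, for which $K_w$ is unramified of degree $m$. For such a $K$, consider
\[
r\colon\bar S^K_{\Q_p}\to(\Gm)_{K_w/\Q_p},\qquad a\mapsto(a/\iota a)_w.
\]
It carries $\bar P^K$ into $\Gm$. It is the identity on the factor at $w$, because $\iota w\ne w$ on $K$. The $K$-component of $u_p'$ is therefore the image of $c_p$ under $r$.

On representations factoring through $r$, the functor $\xi_p$ has the form $M\mapsto(M\otimes B,b\Fr)$ for some $b\in(K_w\otimes B)^\times=(B^\times)^m$. By (\ref{slope}), the character $\Nm\circ\,r$ has slope $1$, and so $\Nm(b)$ has valuation $1$. After replacing $b$ by $b\cdot\Fr(a)/a$ for a suitable $a$, we may suppose that $b=(p,1,\dots,1)$.

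The image of $c_p$ is then represented by the cocycle of $\Gal(K_w/\Q_p)$ sending $\Fr$ to $b$ modulo $\Gm$. Its coboundary is the cyclic class $(K_w/\Q_p,\Fr,p)$, whose invariant is $1/m$. Hence $u_p'=u_p$.

\emph{Step 3. The map $\ker^1(\tilde Q)\to\ker^1(Q)$ is zero.}

Let $G'$ be the kernel of $G\to\tilde Q$. There is an exact sequence
\[
0\to X^*(G')\to\Xi/\Xi_p\oplus\Xi/\Xi_\infty\to\Xi/(\Xi_p+\Xi_\infty)\to0.
\]
Each of the three quotients of $\Xi$ displayed here is a direct limit of permutation modules on sets of orbits. Each is therefore torsion-free and has trivial $H^1$. The first is also divisible, because its transition maps involve the local degrees at $p$. Thus $\Xi/\Xi_p\to\Xi/(\Xi_p+\Xi_\infty)$ is a surjection of $\Q$-vector spaces, and it remains surjective on $\Gamma$-invariants. It follows that $H^1(\Gamma,X^*(G'))=0$.

Take a $\tilde Q$-torsor with an ad\`elic point. For $K\in\cF$, let $(Y^K,y^K)$ be the pair it induces under $Q^K$. Lemma \ref{lift}, applied to $G\to\tilde Q$, shows that the invariant of this pair comes from $\cH(G^L)=C_L$ for every Galois $L\supset K$. The invariant therefore lies in $Q^K(\A)/Q^K(\Q)$, and it belongs to the image of every norm group $\Nm_{L/K}C_L$.

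Every open subgroup of finite index in $C_K$ contains a norm group. Hence the invariant has trivial image in the profinite group $Q^K(\A_f)/Q^K(\Q)$. This means that the finite part of $y^K$ is a rational point of $Y^K$. These points are compatible as $K$ varies, and so they trivialize the $Q$-torsor $\varprojlim Y^K$. \qed

\paragraph{Notes.}
The use of Weil groups to construct gerbes, and the passage from CM-fields to all number fields, go back to the quasimotivic gerbe of Langlands and Rapoport (1987). The point of Step 3 is that this passage removes the ambiguity $\varprojlim\Cl(K)$. Sempliner and Taylor (2024) use local and global Weil groups to rigidify the gerbes of Kottwitz, and they relate the resulting elements to the Taniyama group.

The product in (\ref{closed}) is Tate's half transfer when the $\phi_i$ form a CM-type and the $\gamma_i$ are equal. The idea of letting the Galois element vary with the embedding is Nekov\'a\v r's (2009); see also Blake 2016.

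\section{The motivic morphism of gerbes}

\subsection{The classification of systems}

\begin{plain}\label{system}
A \emph{$(P,S)$-gerbe} is a gerbe $\sP$ over $\Q$ bound by $P$, together with a morphism $\mu\colon\sP\to\Tors(S)$ bound by the inclusion. Let $\mathsf R_v^\vee$ be the gerbe of fibre functors on $\mathsf R_v$, and let $\xi_v^\vee(\nu)=\Isom(\omega_B,\nu\circ\xi_v)$. Following Milne 2003, 7.1, a \emph{system} is a $(P,S)$-gerbe together with
\begin{enumerate}
\item an object $w^p$ of $\sP$ over $\A_f^p$ such that $\mu(w^p)$ is trivial;
\item for $v=p,\infty$, a morphism $w_v\colon\mathsf R_v^\vee\to\sP_{\Q_v}$ such that $\mu\circ w_v\approx\xi_v^\vee$.
\end{enumerate}
The effect of $w_v$ on bands is determined by (b), because $P\to S$ is injective. An \emph{equivalence of systems} is an equivalence of $(P,S)$-gerbes that respects $w^p$, $w_p$, and $w_\infty$ up to isomorphism.
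\end{plain}

For a $Q$-torsor $X$, the objects of $[X/S]$ are the $S$-torsors equipped with an equivariant map to $X$. This stack is a $(P,S)$-gerbe, and every $(P,S)$-gerbe is equivalent to one of this form. Equivalences $[X/S]\to[X'/S]$ have no nontrivial automorphisms, and their isomorphism classes correspond to the isomorphisms $X\to X'$ (Milne 2003, \S5).

\begin{proposition}\label{rigid}
The $(P,S)$-gerbe $[X/S]$ underlies a system if and only if the class of $X$ is fundamental. In that case $w^p$, $w_p$, and $w_\infty$ are unique up to isomorphism.
\end{proposition}

\begin{proof}
To give $w^p$ with a trivialization of $\mu(w^p)$ is to give a point of $X(\A_f^p)$. To give $w_v$ with an isomorphism $i_v\colon\mu\circ w_v\to\xi_v^\vee$ is to give equivariant maps $\xi_v^\vee(\nu)\to X$, functorial in $\nu$. This amounts to an isomorphism $X(\xi_v)\to X_{\Q_v}$, which proves the first assertion.

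By Lemma \ref{points}, the point over $\A_f^p$ and the isomorphism over $\Q_p$ are unique. Two isomorphisms over $\R$ differ by an element of $Q(\R)$. This element lifts to $S(\R)$, and so it can be absorbed by changing $i_\infty$ without changing $w_\infty$.
\end{proof}

Put $\sP_w=[X_w/S]$.

\begin{theorem}\label{main}
For every prime $w'$ of $\Qal$ agreeing with $w$ on $\Qcm$, the $(P,S)$-gerbe $\sP_{w'}$ underlies a system, whose realizations are unique up to isomorphism. The map $w'\mapsto\sP_{w'}$ induces a bijection
\[
\{\text{primes of $\Omega$ above $w|\Qcm$}\}\longrightarrow\{\text{equivalence classes of systems}\}.
\]
Between any two equivalent systems there is only one equivalence, up to a unique isomorphism.
\end{theorem}

\begin{proof}
By Proposition \ref{rigid}, every equivalence between the $(P,S)$-gerbes underlying two systems is an equivalence of systems. The equivalence classes of systems therefore correspond to the fundamental classes. By Theorem \ref{fund}, these form the coset $c(w)+\ker^1(Q)$.

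By $(*)$, the group $\Gal(\Qal/\Qcm)$ meets $D$ trivially. It therefore acts simply transitively on the primes $w'$, and $\Delta$ acts simply transitively on their restrictions to $\Omega$. The bijection now follows from Theorem \ref{recip} and Proposition \ref{sha}. The last assertion holds because $Q(\Q)=1$.
\end{proof}

\subsection{The reduction functor}

\begin{theorem}\label{motivic}
Let $\mathsf M$ be a Tannakian category over $\Q$ with fundamental group $P$, and let $R\colon\CM(\Qal)\to\mathsf M$ be an exact tensor functor bound by $P\subset S$. Suppose that, for one $\ell\ne p$, there is a $\Q_\ell$-valued fibre functor $\nu$ on $\mathsf M$ and an isomorphism of $\nu\circ R$ with the $\ell$-adic realization having the following property:
\begin{quote}
for every CM abelian variety $A$ over $\Qal$ and every $\gamma\in W$, the map $\gamma\colon H_1(A,\Q_\ell)\to H_1(\gamma A,\Q_\ell)$ comes from a morphism in $\mathsf M$.
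\end{quote}
Then $X(R)\cong X_w$, and the $(P,S)$-gerbe of fibre functors on $\mathsf M$ is canonically equivalent to $\sP_w$.
\end{theorem}

\begin{proof}
Fix $\gamma\in W$, and consider the motives $M$ such that the action of $\spl_\ell(\gamma)$ on $M$ is $\nu(\theta)$ for some $\theta\colon RM\to R\gamma M$. As $\nu$ is exact and faithful, $\theta$ is unique and is an isomorphism. The class of these motives is stable under sums, tensor products, duals, and direct summands. It contains the motives $h_1(A)$, and so it contains all objects of $\CM(\Qal)$.

By faithfulness, the maps $\theta$ form a tensor isomorphism $\theta_\gamma\colon R\to R\circ\gamma$. For the frame given by $\nu$, we have $s_{\nu,y}=\spl_\ell|W$. Lemma \ref{key} gives an isomorphism $X(R)\to X_w$, which is unique because $Q(\Q)=1$. Finally, sending a fibre functor $\nu'$ to $\Isom(\omega_B,\nu'\circ R)$, with its map to $X(R)$, is a morphism of $(P,S)$-gerbes to $[X(R)/S]$. Any such morphism is an equivalence.
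\end{proof}

For the next two corollaries we use the theorem that every Hodge class on a complex abelian variety of CM-type is algebraic (OpenAI 2026b, Theorem 1.1). It implies that the category $\Mot(\F)$ of abelian motives over $\F$ has fundamental group $P$ and carries the \'etale fibre functors. It also implies that reduction at $w$ is a functor $R$, bound by $P\subset S$ and compatible with these fibre functors, that gives rise to a system (Milne 1999; Milne 2003, \S7).

\begin{corollary}\label{allmotivic}
The system defined by reduction at $w$ is canonically equivalent to $\sP_w$. Its class is therefore the one described in Theorem \ref{elem}. Every $(P,S)$-gerbe underlying a system is equivalent to the one defined by reduction at some prime $w'$ above $w|\Qcm$, and $w'|\Omega$ is uniquely determined.
\end{corollary}

\begin{proof}
Let $A_0$ be the reduction of $A$, and let $\gamma\in W$ have degree $m\ge0$. The reduction of $\gamma A$ is $A_0^{(p^m)}$. On $\ell$-power torsion points, $\gamma$ reduces to the Frobenius isogeny $A_0\to A_0^{(p^m)}$. For negative degrees, take inverses. Thus Theorem \ref{motivic} applies, both at $w$ and at each $w'$. The assertions now follow from Theorem \ref{main}.
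\end{proof}

\subsection{Isogenies between reductions}

Let $A$ and $A'$ be abelian varieties over $\Qal$ with complex multiplication by a CM-field $E$, of types $\Phi$ and $\Phi'$. Their reductions $A_0$ and $A_0'$ are $E$-isogenous if and only if $\Phi$ and $\Phi'$ meet each orbit of $D$ in the same number of elements (Shimura--Taniyama, Tate). Assume this, and write $\Phi'=\{\gamma_\phi\phi\mid\phi\in\Phi\}$ with $\gamma_\phi\in W$.

\begin{corollary}\label{isog}
Let $\alpha\colon H_1(A,\Q)\to H_1(A',\Q)$ be an $E$-linear isomorphism. The $E$-linear quasi-isogenies $A_0\to A'_0$ induce on $H_1(A,\A_f^p)$ exactly the maps $x\alpha$, where $x\in(E\otimes\A_f^p)^\times$ satisfies
\[
x\cdot\iota x\in E^\times,\qquad\rec_E(x)^{-1}\equiv\prod_{\phi\in\Phi}t_{\gamma_\phi\phi}^{-1}\,\gamma_\phi\,t_\phi\mod\rec_E(E_p^\times).
\]
\end{corollary}

\begin{proof}
The group $S$ acts on the motive $M=\underline{\Hom}_E(h_1A,h_1A')$ through the character $\Phi-\Phi'$ of $Q$. Hence $\Hom(\mathbf 1,RM)=\Hom_E(A_0,A_0')_{\Q}$ is an $E$-line. Let $\beta$ be a generator.

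The function $y\mapsto y^{-1}(\beta)/\alpha$ is an eigenfunction on $X(R)$ with character $\Phi'-\Phi$. Its value at the $\A_f^p$-point given by \'etale cohomology is the $x$ such that $\beta$ induces $x\alpha$. Under $X(R)\cong X_w$, this point must correspond to $\spl^p|W$ by Proposition \ref{torsor}. Thus $x$ represents $e(\Phi'-\Phi)$, and Proposition \ref{formula} applies.
\end{proof}

\paragraph{Notes.}
Theorem \ref{main} and Remark \ref{structure} recover Milne 2003, Theorem 7.2, whose proof contains the first assertion of Proposition \ref{rigid}. Remark 7.4 of that article warns that the realizations may introduce a further ambiguity, measured by $(S/P)(\A)$. By Lemma \ref{points} this group is $Q(\R)$, and it affects only the auxiliary isomorphism $i_\infty$.

Theorem \ref{motivic} also applies to the category defined by rational Tate classes in Milne 2009. The existence of that category needs only the rationality conjecture, proved in OpenAI 2026a. Corollary \ref{isog} gives the action of the isogenies away from $p$; we have not given a formula for their action on crystalline cohomology.

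\section*{References}
\begin{list}{}{\setlength{\leftmargin}{2em}\setlength{\itemindent}{-2em}\setlength{\itemsep}{0pt}}
\small
\item Berthelot, P., and Ogus, A. 1983. $F$-isocrystals and de Rham cohomology I. \emph{Invent. Math.} 72, 159--199.
\item Blake, C. 2016. A plectic Taniyama group. arXiv:1606.03320.
\item Blasius, D. 1994. A $p$-adic property of Hodge classes on abelian varieties. In \emph{Motives}, Proc. Sympos. Pure Math. 55, Part 2, 293--308.
\item Chevalley, C. 1951. Deux th\'eor\`emes d'arithm\'etique. \emph{J. Math. Soc. Japan} 3, 36--44.
\item Conrad, B. 2011. Lifting global representations with local properties. Preprint.
\item Deligne, P., Milne, J.S., Ogus, A., and Shih, K.-y. 1982. \emph{Hodge Cycles, Motives, and Shimura Varieties}. Lecture Notes in Math. 900, Springer.
\item Fontaine, J.-M. 1994. Repr\'esentations $\ell$-adiques potentiellement semi-stables. \emph{Ast\'erisque} 223, 321--347.
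\item Jarden, M. 2011. \emph{Algebraic Patching}. Springer.
\item Langlands, R.P., and Rapoport, M. 1987. Shimuravariet\"aten und Gerben. \emph{J. Reine Angew. Math.} 378, 113--220.
\item Milne, J.S. 1986. \emph{Arithmetic Duality Theorems}. Academic Press.
\item Milne, J.S. 1999. Lefschetz motives and the Tate conjecture. \emph{Compositio Math.} 117, 45--76.
\item Milne, J.S. 2003. Gerbes and abelian motives. arXiv:math/0301304.
\item Milne, J.S. 2007. The fundamental theorem of complex multiplication. arXiv:0705.3446.
\item Milne, J.S. 2009. Rational Tate classes. \emph{Mosc. Math. J.} 9, 111--141.
\item Milne, J.S. 2026. On the Hodge, Tate, and standard conjectures for abelian varieties. arXiv:2612.32557.
\item Nekov\'a\v r, J. 2009. Hidden symmetries in the theory of complex multiplication. In \emph{Algebra, Arithmetic, and Geometry}, Vol. II, Progr. Math. 270, Birkh\"auser.
\item OpenAI. 2026a. Milne's rationality conjecture for abelian varieties. Preprint, github.com/openai/math.
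\item OpenAI. 2026b. The rational Hodge conjecture for CM abelian varieties. Preprint, github.com/openai/math.
\item Sempliner, J., and Taylor, R. 2024. Cocycles for Kottwitz cohomology. arXiv:2407.06031.
\item Tate, J. 1979. Number theoretic background. In \emph{Automorphic Forms, Representations and $L$-functions}, Proc. Sympos. Pure Math. 33, Part 2, 3--26.
\end{list}

\end{document}
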